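\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Gabor orthonormal bases generated by domains with curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bounded open sets $\Omega\subset\R^d$, $d\ge2$, whose normalized characteristic function generates a Gabor orthonormal basis along an arbitrary time-frequency set. We show that if the boundary of such a set is piecewise smooth, with non-zero Gaussian curvature almost everywhere, then $\Omega$ admits an orthogonal set of exponentials of positive density and tiles $\R^d$ by countably many weighted translates. No convexity, symmetry or connectedness is assumed. As a consequence, no bounded domain with real-analytic boundary generates a Gabor orthonormal basis in any dimension $d\ge 2$. We also obtain a topological obstruction in even dimensions.
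\end{abstract}

\maketitle

\section{Introduction}

For a point $z=(t,\omega)$ of the time-frequency space $\R^d\times\R^d$ and $g\in L^2(\R^d)$, write $\pi(z)g(x)=e^{2\pi i\langle\omega,x\rangle}g(x-t)$. Given a countable set $\Lambda\subset\R^{2d}$, the family
\[
\G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}
\]
is called the \emph{Gabor system} with window $g$. We refer to \cite{G} for the general theory. By the Balian--Low theorem, a window that is well localized in both time and frequency cannot give an orthonormal basis along $\Z^{2d}$. The simplest windows that escape this restriction are characteristic functions. We say that a bounded set $\Omega\subset\R^d$ \emph{generates a Gabor orthonormal basis} if $\G(|\Omega|^{-1/2}\chi_\Omega,\Lambda)$ is an orthonormal basis of $L^2(\R^d)$ for some $\Lambda$.

This happens whenever $\Omega$ tiles $\R^d$ by translations and is \emph{spectral}, that is, $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{F} conjectured that these two properties are equivalent. The conjecture is false in general \cite{T,Z} and true for convex bodies \cite{LeM}. Whether the two properties are also necessary for a Gabor orthonormal basis is known as the \emph{Fuglede--Gabor problem}; see \cite{LaM} and \cite[Question 4.2]{IM}. They are necessary when $\Lambda$ is a product set \cite{LW,DL}. For a general $\Lambda$ the translates of $\Omega$ may overlap, and much less is known. Certain unions of two intervals were treated in \cite{AAK}, and Chung and Lai \cite{CL} ruled out non-symmetric convex polytopes.

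The case of a curved boundary was taken up by Iosevich and Mayeli \cite{IM}. They proved that a symmetric convex body with smooth boundary and non-vanishing Gaussian curvature generates no Gabor orthonormal basis when $d\not\equiv1\pmod 4$. Like the earlier work \cite{IKT} on spectral sets, their proof locates the zeros of a Fourier transform whose leading term comes from two opposite boundary points. Without convexity, many boundary points contribute at each frequency. Moreover, curvature alone is then no obstruction, since there are lattice tiles with curved sides.

Our objective in this paper is to remove the convexity assumption. We call a non-empty bounded open set $\Omega\subset\R^d$, $d\ge2$, \emph{curved} if $\partial\Omega$ is a disjoint union $\Sigma\cup N$, where
\begin{itemize}
\item $N$ is closed, $\mathcal H^{d-1}(N)=0$ and $\mathcal H^{d-1}(\Sigma)<\infty$;
\item near each point of $\Sigma$, after a rotation, $\Omega$ is the region above the graph of a $C^\infty$ function with non-singular Hessian.
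\end{itemize}
The set $N$ may contain edges, corners and points of zero curvature. Our main result says that, for curved sets, both conclusions of the Fuglede--Gabor problem hold in a fractional form.

\begin{theorem}\label{main}
Suppose that a curved set $\Omega$ generates a Gabor orthonormal basis. Then:
\begin{enumerate}
\item[(i)] There are $\Gamma\subset\R^d$ and $c>0$ such that the exponentials $e^{2\pi i\langle\omega,x\rangle}$, $\omega\in\Gamma$, are mutually orthogonal in $L^2(\Omega)$ and
\[
\#\{\omega\in\Gamma:|\omega|\le r\}\ge cr^d\quad\text{for all }r>0.
\]
\item[(ii)] There are countably many points $t_j\in\R^d$ and weights $c_j>0$ such that
\[
\sum_j c_j\,\chi_\Omega(x-t_j)=1\quad\text{for almost every }x\in\R^d.
\]
\end{enumerate}
\end{theorem}

This is enough to settle the problem for all analytic domains. Call a point of $\Sigma$ \emph{convex} or \emph{concave} if the Hessian above is positive or negative definite there, respectively.

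\begin{theorem}\label{none}
Let $\Omega\subset\R^d$, $d\ge2$, be a non-empty bounded open set. In each of the following cases, $\Omega$ does not generate a Gabor orthonormal basis.
\begin{enumerate}
\item[(a)] $\Omega$ has real-analytic boundary.
\item[(b)] $\Omega$ is curved, and its sets of convex and of concave points have different areas.
\item[(c)] $d$ is even, $\Omega$ has $C^\infty$ boundary with non-zero Gaussian curvature almost everywhere, and the Euler characteristic of $\overline\Omega$ is not zero.
\end{enumerate}
\end{theorem}

As usual, in (a) and (c) the set is assumed to lie locally on one side of its boundary. Part (b) contains the theorem of \cite{IM} for $d\ge 2$, without the restrictions on symmetry and dimension. Part (c) covers every smooth Jordan domain in the plane whose curvature vanishes only on a set of length zero.

When $\Lambda$ is a lattice we also learn its structure. On the line, Liehr \cite{L} proved that the time shifts of a lattice basis with compactly supported window form a discrete group. This fails in the plane, already for the square (Example \ref{ex}), but it holds for curved sets.

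\begin{Cor}\label{lattice}
If a curved set $\Omega$ generates a Gabor orthonormal basis along a lattice $\Lambda$, then $\mathcal T=\{t:(t,\omega)\in\Lambda\text{ for some }\omega\}$ is a lattice in $\R^d$. Moreover, the translates $\Omega+t$, $t\in\mathcal T$, cover almost every point the same number of times.
\end{Cor}

We do not prove that $\Omega$ must be a tile or a spectral set in the ordinary sense. Our results also do not apply when the curvature vanishes on a part of the boundary of positive area.

The proof uses the autocorrelation measure of $\Lambda$, a tool from diffraction theory \cite{H} that Lev and Matolcsi \cite{LeM} applied to spectral sets. From it we extract a measure $\rho$ that describes the distribution of the time shifts, and we show that $\rho$ has an atom. To do so, we measure how strongly a thin layer along $\partial\Omega$ correlates with its own time-frequency shifts. A finite-difference version of Battle's proof of the Balian--Low theorem \cite{B} bounds this correlation from below. If $\rho$ has no atoms, stationary phase and Sard's theorem show that the lower bound is violated. The geometric input is that $\partial\Omega$ shares positive area with few of its translates. A related property underlies the recent work \cite{O} on Riesz bases of exponentials.

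Section 2 introduces the autocorrelation and the measure $\rho$. The lower bound is proved in Section 3, and the existence of an atom in Section 4. The results stated above are deduced in Section 5.

\section{Preliminaries}

From now on, $\Omega$ is a curved set and $\G(g,\Lambda)$ is an orthonormal basis with $g=|\Omega|^{-1/2}\chi_\Omega$. After a dilation and a translation, we may assume that
\[
|\Omega|=1,\qquad \int_\Omega x_1\,dx=0.
\]
Let $\sigma$ be the surface measure on $\Sigma$ and $n$ the outer unit normal. The set $\Omega$ has finite perimeter and $\nabla g=-n\sigma$ (see \cite[Chapter 5]{EG}). We write $T_yu=u(\cdot-y)$, $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $B_r$ for the open ball of radius $r$ about $0$ in $\R^d$. The Fourier transform is $\widehat u(\xi)=\int u(x)e^{-2\pi i\langle\xi,x\rangle}dx$.

The \emph{short time Fourier transform} of $u$ with window $v$ is
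\begin{equation}\label{V}
V(u,v)(z)=\langle u,\pi(z)v\rangle
=\int\widehat u(\xi)\,\overline{\widehat v(\xi-\omega)}\,e^{2\pi i\langle\xi-\omega,t\rangle}\,d\xi .
\end{equation}
It is continuous and bounded by $\|u\|\|v\|$, and its norm in $L^2(\R^{2d})$ equals $\|u\|\|v\|$. Since time-frequency shifts commute up to phases,
\begin{equation}\label{sym}
V(v,u)(-z)=c(z)\overline{V(u,v)(z)},\qquad |V(u,\pi(w)v)|=|V(\pi(w)^*u,v)|,
\end{equation}
where $c(z)$ has modulus one and does not depend on $u,v$. If $u\in C_c^\infty(\R^d)$, then $V(u,u)$ is a Schwartz function, and the reproducing formula gives $\|u\|^2|V(u,g)|\le|V(u,g)|*|V(u,u)|$. Hence
\begin{equation}\label{amalgam}
\sum_{k\in\Z^{2d}}\ \sup_{k+[0,1]^{2d}}|V(u,g)|^2<\infty,\qquad u\in C_c^\infty(\R^d).
\end{equation}

The function $V(g,g)$ equals $1$ at the origin and vanishes at the other points of $\Lambda-\Lambda$. Thus $\Lambda$ is uniformly separated. It also has Beurling density one \cite{RS}. Put
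\[
\Lambda_k=\Lambda\cap[-k,k]^{2d},\qquad
\gamma^{(k)}=\frac1{\#\Lambda_k}\sum_{\lambda\in\Lambda_k}\sum_{\lambda'\in\Lambda}\delta_{\lambda'-\lambda}.
\]
These measures are uniformly bounded on unit balls. We fix a vague limit $\gamma$ of a subsequence, call it the \emph{autocorrelation} of $\Lambda$, and write $\|\cdot\|_\gamma$ for the norm of $L^2(\gamma)$.

\begin{Lem}\label{auto}
The measure $\gamma$ is even, positive definite and uniformly bounded on unit balls. Moreover, $V(g,g)=0$ on $\supp\gamma\setminus\{0\}$, and
\begin{equation}\label{parseval}
\|V(u,g)\|_\gamma=\|u\|,\qquad u\in L^2(\R^d).
\end{equation}
\end{Lem}

\begin{proof}
Restricting the inner sum in $\gamma^{(k)}$ to $\lambda'\in\Lambda_k$ changes the mass of any fixed compact set by $O(1/k)$, and gives an even, positive definite measure. These properties and the uniform bound pass to the limit. The support of $\gamma$ lies in the closure of $\Lambda-\Lambda$, which gives the statement about $V(g,g)$.

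Each system $\G(g,\Lambda-\lambda)$ is an orthonormal basis, so $\int|V(u,g)|^2d\gamma^{(k)}=\|u\|^2$. By \eqref{amalgam} we may pass to the limit when $u\in C_c^\infty$. The general case follows by density, because $u_j\to u$ in $L^2$ implies $V(u_j,g)\to V(u,g)$ uniformly.
\end{proof}

By \eqref{sym} and \eqref{parseval},
\begin{equation}\label{swap}
\|V(u,v)\|_\gamma=\|V(v,u)\|_\gamma,\qquad \|V(u,\pi(w)g)\|_\gamma=\|u\|\quad(w\in\R^{2d}).
\end{equation}
If $k\in L^1(\R^d)$ and $\varphi\in C_c^\infty(\R^d)$, then $k*(\varphi g)$ is a superposition of time-frequency shifts of $g$. Minkowski's inequality therefore gives
\begin{equation}\label{bessel}
\|V(u,k*(\varphi g))\|_\gamma\le\|k\|_1\,\|\widehat\varphi\|_1\,\|u\|.
\end{equation}
For an arbitrary window we have a bound of this kind on average.

\begin{Lem}\label{average}
Let $B\subset\R^d$ be a ball. There is a constant $C$ such that, for all $u,v\in L^2(\R^d)$ with $v$ supported in $B$,
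\[
\int_{|y|\le1}\|V(u,T_yv)\|_\gamma^2\,dy\le C\|u\|^2\|v\|^2 .
\]
\end{Lem}

\begin{proof}
Let $F(t,\cdot)$ be the Fourier transform of $u(\cdot+t)\overline v$. Then $|V(u,T_yv)(t,\omega)|=|F(t+y,\omega)|$. Choose $\psi\in C_c^\infty$ equal to $1$ on $B$. We have $F(t,\cdot)=F(t,\cdot)*\widehat\psi$, so $|F(t,\cdot)|^2\le C|F(t,\cdot)|^2*|\widehat\psi|$. The left side of the claimed inequality is thus at most
\[
C\iint|F(t',\omega')|^2\Big(\int_{|t-t'|\le1}|\widehat\psi(\omega-\omega')|\,d\gamma(t,\omega)\Big)\,dt'\,d\omega' .
\]
The inner integral is uniformly bounded, and $\|F\|_{L^2}=\|u\|\|v\|$.
\end{proof}

We now rescale the frequency variable. For $R>0$, define the measure $\gamma_R$ by
\[
\int F\,d\gamma_R=R^{-d}\int F(t,\omega/R)\,d\gamma(t,\omega).
\]
These measures are even, and their masses on unit balls are uniformly bounded for $R\ge1$.

\begin{Prop}\label{rho}
There is a positive measure $\rho$ on $\R^d$ such that $\gamma_R\to\rho\otimes d\omega$ vaguely as $R\to\infty$, and $g*\rho=1$ almost everywhere. If $\rho$ has an atom, then there is $c>0$ such that
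\begin{equation}\label{many}
\gamma(B_\delta\times B_R)\ge cR^d\qquad\text{for all }\delta,R>0.
\end{equation}
\end{Prop}

\begin{proof}
By the Bochner--Schwartz theorem, $\widehat\gamma$ is a positive tempered measure. For $\varphi,\psi\in C_c^\infty(\R^d)$, dominated convergence gives
\begin{equation}\label{limit}
\int\varphi(t)\psi(\omega)\,d\gamma_R=\int\widehat\varphi(\xi)\widehat\psi(Rx)\,d\widehat\gamma(\xi,x)
\longrightarrow\widehat\psi(0)\int_{\{x=0\}}\widehat\varphi(\xi)\,d\widehat\gamma(\xi,x).
\end{equation}
The last integral is therefore a positive functional of $\varphi$. It defines the measure $\rho$, and the vague convergence follows.

Next, take $\psi\ge0$ with $\int\psi=1$. Apply \eqref{parseval} to $u=\pi(0,\zeta)\varphi$, square, and integrate against $R^{-d}\psi(\zeta/R)\,d\zeta$. We obtain
\[
\|\varphi\|^2=\int\Big(\int|V(\varphi,g)(t,\eta)|^2\,\psi(\omega-\eta/R)\,d\gamma_R(t,\omega)\Big)d\eta .
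\]
Only $t$ in a fixed ball contribute, so the inner integral is at most $C\sup_t|V(\varphi,g)(t,\eta)|^2$. This bound is integrable in $\eta$ by \eqref{amalgam}. Letting $R\to\infty$ and using Plancherel's theorem, we get $\|\varphi\|^2=\int|\varphi|^2(g*\rho)\,dx$. Since $\varphi$ is arbitrary, $g*\rho=1$.

Finally, suppose that $\rho(\{t_0\})>0$. Choose $\varphi,\psi$ positive definite, with values in $[0,1]$, equal to $1$ at the origin, and supported in $B_\delta$ and $B_1$ respectively. The middle integrand in \eqref{limit} is then non-negative. So for every $R>0$,
\[
R^{-d}\gamma(B_\delta\times B_R)\ge\widehat\psi(0)\int_{\{x=0\}}\widehat\varphi\,d\widehat\gamma
\ge\widehat\psi(0)\int T_{t_0}\varphi\,d\rho\ge\widehat\psi(0)\,\rho(\{t_0\}).\qedhere
\]
\end{proof}

\section{A Balian--Low inequality}

Let $e_1$ be the first coordinate vector and put
\[
f_s=T_{se_1}g-g,\qquad s\in\R.
\]
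This function lives on a thin layer along $\partial\Omega$, and $\|f_s\|^2\le\sigma(\Sigma)|s|$. The integral of $|V(f_s,f_s)|^2$ with respect to Lebesgue measure is therefore $O(s^2)$. We show that its integral with respect to $\gamma$ is much larger. Curvature plays no role in this section.

\begin{Prop}\label{lower}
There is $c>0$ such that $\|V(f_s,f_s)\|_\gamma^2\ge cs$ for all small $s>0$.
\end{Prop}

\begin{proof}
Write $S=T_{se_1}$, let $X$ denote multiplication by $x_1$, and put $\epsilon(z)=e^{2\pi is\omega_1}$. Then
\[
\pi(z)S=\epsilon(z)S\pi(z),\qquad \pi(z)X=(X-t_1)\pi(z).
\]
Let $b_s=V(f_s,f_s)$ and $\alpha=V(Xg,g)$. By our normalization, $\alpha(0)=0$. Since $V(Sg,Sg)=\overline\epsilon\,V(g,g)$, Lemma \ref{auto} shows that on $\supp\gamma\setminus\{0\}$,
\begin{equation}\label{b}
b_s=-V(Sg,g)-V(g,Sg)=-V(f_s,g)-V(g,f_s).
\end{equation}
It also shows that $V(g,Xg)=\alpha-t_1V(g,g)=\alpha$ on $\supp\gamma$.

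Polarizing \eqref{parseval}, and using \eqref{sym} and the evenness of $\gamma$, we have
\[
\int V(u,g)\overline{V(v,g)}\,d\gamma=\langle u,v\rangle,\qquad
\int V(g,u)\overline{V(g,v)}\,d\gamma=\langle v,u\rangle .
\]
Take $u=Xg$ and $v=Sg$. For every real $s$, this gives
\[
\int\alpha\,\overline{b_s}\,d\gamma=-2\int_{\Omega\cap(\Omega+se_1)}x_1\,dx .
\]
Now $f_{-s}=-S^{-1}f_s$, so $b_{-s}=\epsilon\, b_s$. Also, $\Omega\cap(\Omega+se_1)$ is the translate of $\Omega\cap(\Omega-se_1)$ by $se_1$. Subtracting the identity for $-s$ from the one for $s$ yields
\begin{equation}\label{identity}
\int(1-\overline\epsilon)\,\alpha\,\overline{b_s}\,d\gamma=-2s\,|\Omega\cap(\Omega+se_1)|.
\end{equation}

It remains to estimate $(1-\overline\epsilon)\alpha$. Since $\overline\epsilon\alpha=V(SXg,Sg)$ and $SXg-Xg=Xf_s-sSg$,
\begin{align*}
(\overline\epsilon-1)\alpha&=V(SXg-Xg,Sg)+V(Xg,f_s)\\
&=V(Xf_s-sSg,Sg)+V(g,Xf_s)+t_1V(g,f_s).
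\end{align*}
For $0<s\le1$, the last term vanishes unless $t$ lies in a fixed ball. So \eqref{swap} gives $\|(1-\overline\epsilon)\alpha\|_\gamma\le C\sqrt s$. For small $s$, the right side of \eqref{identity} has modulus at least $s$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The distribution of the time shifts}

The goal of this section is the following result.

\begin{theorem}\label{atom}
The measure $\rho$ has an atom.
\end{theorem}

We begin with a geometric observation.

\begin{Lem}\label{overlap}
The set $\mathcal O=\{t\in\R^d:\sigma(\partial\Omega+t)>0\}$ is countable.
\end{Lem}

\begin{proof}
Cover $\Sigma$ by countably many open patches, on each of which a point is determined by the direction of its normal line. For two such patches $\Sigma_1,\Sigma_2$, let $A_t$ be the set of points at which $\Sigma_1$ and $\Sigma_2+t$ meet and are tangent. The rest of their intersection is a submanifold of codimension two, so it is $\sigma$-null. If $x\in A_t$, the normal line at $x$ determines the point $x-t\in\Sigma_2$, and hence $t$. The sets $A_t$ are thus pairwise disjoint, and only countably many of them have positive measure. Finally, $\sigma(N+t)=0$ for all $t$.
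\end{proof}

Next we describe $g$ at frequencies of size $R$, where $R\to\infty$. Let $m(D/R)$ be the Fourier multiplier with symbol $m(\xi/R)$. By a \emph{wave} we mean a family
\[
u_R=m(D/R)(\varphi g),\qquad m\in C_c^\infty(\R^d\setminus\{0\}),\quad\varphi\in C_c^\infty(\R^d\setminus N).
\]
By \eqref{swap} and \eqref{bessel}, there is a constant $C_u$, independent of $R$, such that
\begin{equation}\label{wavebessel}
\|V(u_R,v)\|_\gamma\le C_u\|v\|,\qquad v\in L^2(\R^d).
\end{equation}

The non-zero normal vectors (of both signs) to a small patch of $\Sigma$ form an open cone $\mathcal C$. For $\xi\in\mathcal C$, let $x(\xi)$ be the point of the patch with normal $\xi$, and put $p(\xi)=\langle\xi,x(\xi)\rangle$. Since the curvature is not zero, $x(\cdot)$ is smooth and its derivative at $\xi$ has range $\xi^\perp$. In particular, $\nabla p(\xi)=x(\xi)$. Every wave has an expansion
\begin{equation}\label{expansion}
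\widehat{u_R}(R\xi)=R^{-(d+1)/2}\sum_ja_{j,R}(\xi)\,e^{-2\pi iRp_j(\xi)}+O(R^{-\infty}).
\end{equation}
Here the sum is over finitely many patches, with data $\mathcal C_j,x_j,p_j$. The function $a_{j,R}$ is supported in a fixed compact set $K_j\subset\mathcal C_j$, and each of its derivatives is bounded uniformly in $R$. The error is supported in a fixed compact set and is uniformly smaller than any power of $1/R$.

To see this, use a partition of unity. The parts of $\varphi g$ away from $\partial\Omega$ are smooth and contribute only to the error. Where $\Omega=\{x_d>\Phi(x')\}$, we have
\[
\widehat{\varphi g}(R\xi)=\int b(x',R\xi_d)\,e^{-2\pi iR(\langle x',\xi'\rangle+\Phi(x')\xi_d)}\,dx',
\]
where $b(x',\tau)=\int_0^\infty\varphi(x',\Phi(x')+r)e^{-2\pi ir\tau}dr$ is a symbol of order $-1$ in $\tau$. Stationary phase with parameters \cite[Section 1.1]{S} now gives \eqref{expansion}. It follows that $\|u_R\|=O(R^{-1/2})$.

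We call a family $(w_R)$ in $L^2(\R^d)$ \emph{approximable} if, for every $\varepsilon>0$, there is a wave $(u_R)$ with $\limsup_{R\to\infty}R^{1/2}\|w_R-u_R\|\le\varepsilon$.

\begin{Lem}\label{approx}
If $m$ is smooth and bounded and $m(0)=0$, then $m(D/R)g$ is approximable. In particular, $f_{1/R}$ is approximable.
\end{Lem}

\begin{proof}
Let $w$ be a compactly supported function with $|w|\le1$ whose gradient has finite total variation $\operatorname{Var}w$. Then $\|T_yw-w\|^2\le2|y|\operatorname{Var}w$. Averaging over $|y|\le1/r$ gives
\begin{equation}\label{tail}
\int\min(1,|\xi|^2/r^2)\,|\widehat w(\xi)|^2\,d\xi\le Cr^{-1}\operatorname{Var}w,\qquad r>0.
\end{equation}
Note that $|m(\xi)|\le C\min(1,|\xi|)$. Let $\theta\in C_c^\infty(\R^d\setminus\{0\})$ take values in $[0,1]$ and equal $1$ for $J^{-1}\le|\xi|\le J$. Using \eqref{tail} with $r=R/J$ and with $r=JR$, we get
\[
R\,\|(m-m\theta)(D/R)g\|^2\le C/J.
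\]
Using it with $r=R$, for $0\le\varphi\le1$, we get
\[
R\,\|(m\theta)(D/R)(g-\varphi g)\|^2\le C\operatorname{Var}(g-\varphi g)\le C\int(1-\varphi)\,d\sigma+C\int_\Omega|\nabla\varphi| .
\]
Cover the compact set $N$ by finitely many balls centered on $N$, with radii $r_i$ such that $\sum r_i^{d-1}$ is small. Choose $\varphi\in C_c^\infty$ that vanishes on these balls, equals $1$ on the part of $\overline\Omega$ outside their doubles, and satisfies $\int_\Omega|\nabla\varphi|\le C\sum r_i^{d-1}$. The right side is then as small as we wish. For the last assertion, take $m(\xi)=e^{-2\pi i\xi_1}-1$.
\end{proof}

It is convenient to normalize the short time Fourier transform by
\[
W_R(u,v)(t,\omega)=R^{(d+1)/2}\,V(u,v)(t,R\omega).
\]
Writing $\|\cdot\|_R$ for the norm of $L^2(\gamma_R)$, we have
\[
\|W_R(u,v)\|_R=R^{1/2}\|V(u,v)\|_\gamma .
\]
We say that functions $F_R$ on $\R^{2d}$ \emph{tend to zero in measure} if $\gamma_R(K\cap\{|F_R|>\eta\})\to0$ for every compact set $K$ and every $\eta>0$. Each of the following conditions implies this.
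\begin{enumerate}
\item[(M1)] Every point outside some closed $\rho\otimes d\omega$-null set has a neighborhood $U$ such that $\gamma_R(U\cap\{|F_R|>\eta\})\to0$ for all $\eta>0$.
\item[(M2)] For every $\varepsilon>0$ there are $F_R'$ tending to zero in measure with $\limsup\|F_R-F_R'\|_R\le\varepsilon$.
\end{enumerate}
For (M2), use Chebyshev's inequality. For (M1), vague convergence gives $\limsup\gamma_R(E)\le(\rho\otimes d\omega)(E)$ for compact $E$. Take for $E$ a small closed neighborhood of the part of the null set lying in $K$, and cover the rest of $K$ by finitely many of the sets $U$.

\medskip

\emph{In the rest of this section we assume, for a contradiction, that $\rho$ has no atoms.} Then $\rho(\mathcal O)=0$. For any patch, $x(\cdot)$ is a submersion of $\mathcal C$ onto the patch. Hence
\begin{equation}\label{null}
\big|\{\omega\in\mathcal C:x(\omega)-t\in\partial\Omega\}\big|=0\qquad\text{for every }t\notin\mathcal O.
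\end{equation}

\begin{Lem}\label{two}
If $(u_R)$ is a wave and $(w_R)$ is approximable, then $W_R(u_R,w_R)\to0$ in measure.
\end{Lem}

\begin{proof}
By \eqref{wavebessel} and (M2), we may assume that $(w_R)$ is a wave. By \eqref{V} and \eqref{expansion}, $W_R(u_R,w_R)(t,\omega)$ is then, up to a uniform error $O(R^{-\infty})$, a finite sum of terms
\begin{equation}\label{osc}
R^{(d-1)/2}\int a_R(\xi)\,\overline{a'_R(\xi-\omega)}\;e^{-2\pi iR\,(p(\xi)-q(\xi-\omega)-\langle t,\xi-\omega\rangle)}\,d\xi .
\end{equation}
Here $p$ and $q$ come from two patches, $\nabla p=x(\cdot)$ and $\nabla q=y(\cdot)$, and $a_R,a_R'$ are supported in fixed compact sets $K,K'$. The point $\xi$ is critical for the phase exactly when
\[
x(\xi)-y(\eta)=t,\qquad\text{where }\eta=\xi-\omega .
\]
Let $Z$ be the set of $(t,\omega)$ for which there is a degenerate critical point with $\xi\in K$ and $\eta\in K'$. This set is closed. Outside $Z$, stationary phase shows that the integral in \eqref{osc} is $O(R^{-d/2})$ locally uniformly, so the whole term is $O(R^{-1/2})$. By (M1) and Fubini's theorem, it suffices to prove that $\{\omega:(t,\omega)\in Z\}$ is Lebesgue null for each $t\notin\mathcal O$.

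Fix such a $t$ and consider a degenerate critical point with $\omega\ne0$. Suppose first that $\xi$ and $\eta$ are parallel. Then $\omega$ is parallel to $\xi$, so $x(\omega)-t=x(\xi)-t=y(\eta)\in\partial\Omega$. These $\omega$ form a null set by \eqref{null}.

On the open set where $\xi$ and $\eta$ are not parallel, the map $(\xi,\eta)\mapsto x(\xi)-y(\eta)$ is a submersion, because $\xi^\perp+\eta^\perp=\R^d$. Its level set $M_t$ is therefore a smooth manifold of dimension $d$, or is empty. Degeneracy means that $Dx(\xi)v=Dy(\eta)v$ for some $v\ne0$. The vector $(v,v)$ is then tangent to $M_t$, and it is annihilated by the derivative of the map
\[
M_t\to\R^d,\qquad(\xi,\eta)\mapsto\xi-\eta .
\]
So $\omega$ is a critical value of this map. By Sard's theorem, these $\omega$ also form a null set.
\end{proof}

Convergence in measure is not enough to contradict Proposition \ref{lower}, since a small fraction of the points could carry most of the $L^2$ norm. The next three steps exclude this. Fix a wave $(u_R)$ with expansion \eqref{expansion}. For a bounded real Borel function $h$ with compact support, put
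\[
P_R(h)(t,\omega)=\sum_ja_{j,R}(\omega)\,e^{-2\pi iRp_j(\omega)}\,h(x_j(\omega)-t).
\]
These functions are bounded by $C\sup|h|$ and supported in a compact set independent of $R$. For $\delta\ge0$, let
\[
E_\delta=\bigcup_j\{(t,\omega):\omega\in K_j,\ \operatorname{dist}(x_j(\omega)-t,\partial\Omega)\le\delta\}.
\]
The sets $E_\delta$ are compact and decrease to $E_0$ as $\delta\downarrow0$. By \eqref{null}, $E_0$ is $\rho\otimes d\omega$-null.

\begin{Lem}\label{smooth}
If $h\in C_c^\infty(\R^d)$ is real, then $\|W_R(u_R,T_yh)-P_R(T_yh)\|_R\to0$, uniformly for $|y|\le1$.
\end{Lem}

\begin{proof}
The estimates below involve only the size of the support of $h$ and bounds on its derivatives, so it is enough to treat $y=0$. By \eqref{V},
\[
W_R(u_R,h)(t,\omega)=\int R^{(d+1)/2}\,\widehat{u_R}(R\omega+\zeta)\,\overline{\widehat h(\zeta)}\,e^{2\pi i\langle\zeta,t\rangle}\,d\zeta .
\]
Extend each $p_j$ from a neighborhood of $K_j$ to a real function in $C_c^\infty(\R^d)$. By Taylor's formula, $a_{j,R}(\omega+\zeta/R)e^{-2\pi iRp_j(\omega+\zeta/R)}$ equals
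\[
a_{j,R}(\omega)\,e^{-2\pi iRp_j(\omega)}\,e^{-2\pi i\langle\zeta,\nabla p_j(\omega)\rangle}+O\big((1+|\zeta|)^2/R\big).
\]
Fourier inversion then gives $W_R(u_R,h)-P_R(h)=O(1/R)$ uniformly on $\R^{2d}$.

Outside a fixed compact set we have $P_R(h)=0$, and we claim that $W_R(u_R,h)(z)=O(R^{-1}|z|^{-M})$ there for every $M$. If $t$ is bounded and $|\omega|$ is large, the integrand above vanishes unless $|\zeta|\ge R|\omega|/2$, and $\widehat h$ decays rapidly. If $|t|$ is large, we use that $V(u_R,h)(t,\cdot)$ is the Fourier transform of $u_RT_th$. For large $|x|$, the function $u_R$ and its derivatives are $O((R|x|)^{-M})$ for every $M$, because $\varphi g$ has compact support. This proves the claim. Since the measures $\gamma_R$ are uniformly bounded on unit balls, the lemma follows.
\end{proof}

\begin{Lem}\label{measure}
$W_R(u_R,g)-P_R(g)\to0$ in measure.
\end{Lem}

\begin{proof}
We verify (M1) at a point $(t_0,\omega_0)\notin E_0$. The finitely many points $x_j(\omega_0)-t_0$ with $\omega_0\in K_j$ lie off $\partial\Omega$. Choose a real $\psi\in C_c^\infty$ that equals $1$ near $\partial\Omega$ and vanishes near these points. Then $(1-\psi)g\in C_c^\infty$, so Lemma \ref{smooth} applies to it. Also $P_R(\psi g)=0$ near $(t_0,\omega_0)$. It remains to consider $W_R(u_R,\psi g)$.

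Let $\beta\in C_c^\infty(B_r)$ be real and equal to $1$ near the origin, where $r$ is small, and write
\[
\psi g=(1-\beta)(D/R)(\psi g)+\beta(D/R)(\psi g).
\]
The first term differs from $(1-\beta)(D/R)g$ by $O(R^{-\infty})$ in $L^2$. It is therefore approximable by Lemma \ref{approx}, and its contribution tends to zero in measure by Lemma \ref{two}. Up to $O(R^{-\infty})$, the contribution of the second term is
\[
\sum_jR^d\int(\psi g)(y)\int a_{j,R}(\omega+\eta)\,\beta(\eta)\,e^{-2\pi iR\,(p_j(\omega+\eta)-\langle\eta,t+y\rangle)}\,d\eta\,dy .
\]
Take $r$ small and $(t,\omega)$ close to $(t_0,\omega_0)$. The terms with $\omega_0\notin K_j$ then vanish. In the other terms, the gradient of the phase in $\eta$ is $x_j(\omega+\eta)-t-y$, which is bounded away from zero for $y\in\supp\psi$. Integration by parts in $\eta$ shows that the sum is $O(R^{-\infty})$, uniformly near $(t_0,\omega_0)$.
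\end{proof}

The next step uses the fact that \eqref{swap} is an equality for every translate of $g$. It shows that $P_R(g)$ already accounts for the whole norm of $W_R(u_R,g)$.

\begin{Prop}\label{strong}
$\|W_R(u_R,g)-P_R(g)\|_R\to0$.
\end{Prop}

\begin{proof}
Let $\varepsilon>0$. Below, $C$ denotes constants that depend on the wave but not on $\varepsilon$ or $R$. Choose $0<\delta\le1$ with $(\rho\otimes d\omega)(E_{2\delta})<\varepsilon^2$. By mollifying $g$, we obtain $h\in C_c^\infty$ with $0\le h\le1$ and $\|g-h\|\le\varepsilon\delta^{d/2}$, such that $h=g$ at distance more than $\delta$ from $\partial\Omega$. By Lemma \ref{average},
\[
\int_{|y|\le\delta}\|W_R(u_R,T_y(g-h))\|_R^2\,dy\le CR\,\|u_R\|^2\|g-h\|^2\le C\varepsilon^2\delta^d .
\]
So for each $R$ there is $y=y_R$ with $|y|\le\delta$ and $\|W_R(u_R,T_y(g-h))\|_R\le C\varepsilon$. By \eqref{swap} and Lemma \ref{smooth},
\[
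\|W_R(u_R,g)\|_R=\|W_R(u_R,T_yg)\|_R\le\|P_R(T_yh)\|_R+C\varepsilon+o(1).
\]
The difference $P_R(T_yh)-P_R(g)$ is bounded by $C$ and vanishes outside $E_{2\delta}$, so its norm is at most $C\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{exhaust}
\|W_R(u_R,g)\|_R\le\|P_R(g)\|_R+o(1).
\end{equation}

Put $F_R=W_R(u_R,g)-P_R(g)$. The norms $\|F_R\|_R$ are bounded, and $F_R\to0$ in measure by Lemma \ref{measure}. The functions $P_R(g)$ are uniformly bounded and supported in a fixed compact set. Hence $\int F_R\overline{P_R(g)}\,d\gamma_R\to0$. Together with \eqref{exhaust}, this gives
\[
\|F_R\|_R^2=\|W_R(u_R,g)\|_R^2-\|P_R(g)\|_R^2-2\operatorname{Re}\int F_R\overline{P_R(g)}\,d\gamma_R\le o(1).\qedhere
\]
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{atom}.}
Write $f=f_{1/R}$ and $H_R=W_R(f,f)$. By Proposition \ref{lower}, $\|H_R\|_R^2\ge c>0$ for large $R$. We show that, on the contrary, $\|H_R\|_R\to0$.

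Given $\varepsilon>0$, use Lemma \ref{approx} to choose a wave $(u_R)$ with $\limsup R^{1/2}\|f-u_R\|\le\varepsilon$. Since $f$ is a difference of two translates of $g$, \eqref{swap} gives
\[
\limsup\|H_R-W_R(u_R,f)\|_R\le2\varepsilon .
\]
By Lemma \ref{two} and (M2), $H_R\to0$ in measure.

By \eqref{parseval} and Proposition \ref{strong}, we can write $W_R(f,g)=P_R(g)+Q_R$ with $\limsup\|Q_R\|_R\le\varepsilon$. Choose a constant $M$ and a symmetric compact set $K$ such that $|P_R(g)|\le M\chi_K$ for all $R$. At every $z\ne0$ in the support of $\gamma_R$, \eqref{b} and \eqref{sym} give
\[
|H_R(z)|\le|W_R(f,g)(z)|+|W_R(f,g)(-z)|,
\]
and therefore
\[
|H_R(z)|\le\min(|H_R(z)|,2M)\,\chi_K(z)+|Q_R(z)|+|Q_R(-z)| .
\]
The first term on the right is bounded, is supported in $K$ and tends to zero in measure. Hence its norm tends to zero. The point $z=0$ contributes $O(R\|f\|^4)=O(1/R)$ to $\|H_R\|_R^2$. It follows that $\limsup\|H_R\|_R\le2\varepsilon$. Since $\varepsilon$ is arbitrary, we have reached a contradiction. \qed

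\section{Tilings and orthogonal exponentials}

We now know that $\rho$ has an atom, so \eqref{many} holds.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
(i) Fix $R\ge1$. By \eqref{many} and the definition of $\gamma$, for each $\delta>0$ there is $\lambda\in\Lambda$ such that $\Lambda-\lambda$ has at least $cR^d/2$ points in $B_\delta\times B_R$. These points are uniformly separated, and $V(g,g)$ vanishes at their non-zero differences. Let $\delta\to0$ along a subsequence. We obtain a set $\Gamma_R\subset\overline{B_R}$ of at least $cR^d/2$ points such that
\[
\widehat g(\omega-\omega')=V(g,g)(0,\omega-\omega')=0\qquad\text{for distinct }\omega,\omega'\in\Gamma_R .
\]

Put $c'=4^{-d-1}c$. We claim that some $\omega_R\in\Gamma_R$ has at least $c'r^d$ points of $\Gamma_R$ within distance $r$, for every $r\le R$. Otherwise, each $\omega\in\Gamma_R$ has a radius $r_\omega\le R$ for which this fails. By Vitali's lemma, there is a disjoint subfamily of the balls $\omega+B_{r_\omega/3}$ whose triples cover $\Gamma_R$. Comparing volumes gives $\sum r_\omega^d\le(4R)^d$ over this subfamily. Then $\#\Gamma_R\le c'(4R)^d=cR^d/4$, a contradiction.

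The sets $\Gamma_R-\omega_R$ are uniformly separated, so they converge on bounded sets along some sequence $R\to\infty$. Their limit $\Gamma$ satisfies (i) with the constant $c'$.

\medskip

(ii) Write $\rho=\rho_a+\rho_c$, where $\rho_a\ne0$ is the atomic part, with atoms at the points $t_j$. Differentiating $g*\rho=1$ gives
\[
(n\sigma)*\rho_a=-(n\sigma)*\rho_c .
\]
The left side is carried by $\bigcup_j(\Sigma+t_j)$. The right side gives no mass to any subset of this union, because by Lemma \ref{overlap},
\[
(\sigma*\rho_c)(\Sigma+t_j)=\int\sigma(\Sigma+t_j-t)\,d\rho_c(t)=0 .
\]
So both sides vanish, and $g*\rho_a$ is a constant. This constant is positive, and dividing by it proves (ii). \qed

\medskip

\noindent{\bf Proof of Theorem \ref{none}.}
The set $\Omega$ is curved in all three cases. In (a) and (c), we take for $N$ the zero set of the Gaussian curvature. In (a) this set is null, since the curvature is analytic and is non-zero at a point of each boundary component farthest from the origin.

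Suppose that $\Omega$ generates a Gabor orthonormal basis, and let $\mu=\sum c_j\delta_{t_j}$ be given by Theorem \ref{main}(ii). Two smooth functions have the same first and second derivatives at almost every point where they agree. Hence, at $\mathcal H^{d-1}$-almost every point $x$ of $\bigcup_j(\Sigma+t_j)$, all the hypersurfaces $\Sigma+t_j$ through $x$ have a common unit normal $\nu$ and the same second fundamental form with respect to $\nu$. Write $n(x-t_j)=\epsilon_j\nu$ with $\epsilon_j=\pm1$. The identity $(n\sigma)*\mu=-\nabla(g*\mu)=0$ then says that
\begin{equation}\label{cancel}
\sum_{j:\,x\in\Sigma+t_j}c_j\epsilon_j=0\qquad\text{for $\mathcal H^{d-1}$-almost every }x.
\end{equation}
The sum converges absolutely almost everywhere, since $\sigma*\mu$ is locally finite.

\medskip

(a) Each of the finitely many components of $\partial\Omega$ encloses a bounded region. Off the boundary, $\chi_\Omega$ is the sum modulo $2$ of the characteristic functions of these regions. So if $\Omega$ lies on the outer side of a component, that component is enclosed by another one, which has strictly larger diameter. Therefore $\Omega$ lies on the inner side of every component of maximal diameter.

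Let $S$ be a component of maximal diameter and fix an index $i$. If $S'$ is a component and $S'+t_j$ meets $S+t_i$ in a set of positive area, then $S'+t_j=S+t_i$ by analytic continuation. In that case $S'$ also has maximal diameter, so $\Omega+t_j$ and $\Omega+t_i$ lie on the same side of this hypersurface. Thus, at almost every $x\in S+t_i$, all the signs $\epsilon_j$ are equal. This contradicts \eqref{cancel}.

\medskip

(b) and (c). In case (b), let $\kappa$ equal $1$ at convex points, $-1$ at concave points and $0$ elsewhere on $\Sigma$. In case (c), let $\kappa$ be the Gaussian curvature, which is the product of an odd number of principal curvatures. In both cases $\kappa$ is bounded, and it is a function of the second fundamental form that changes sign when the normal is reversed. So \eqref{cancel} gives $(\kappa\sigma)*\mu=0$, and in particular
\[
\int\mu(B_r-x)\,\kappa(x)\,d\sigma(x)=0,\qquad r>0.
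\]
Since $g*\mu=1$ and $|\Omega|=1$, we have $\mu(B_r-x)/|B_r|\to1$ uniformly for $x\in\Sigma$ as $r\to\infty$. Hence $\int\kappa\,d\sigma=0$. This contradicts the hypothesis in (b). In case (c), $\int\kappa\,d\sigma$ is the area of the unit sphere times the degree of the Gauss map. By Hopf's theorem \cite[Section 6]{M}, this degree is the Euler characteristic of $\overline\Omega$, so we again have a contradiction. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{lattice}.}
Here $\gamma$ is the counting measure of $\Lambda$. Letting $\delta\to0$ in \eqref{many} shows that $\Lambda\cap(\{0\}\times\R^d)$ has rank $d$. Hence $\mathcal T$ is a lattice. The measure $\gamma_R$ is carried by $\mathcal T\times\R^d$, and it is invariant under translation by $(t,\omega/R)$ for each $(t,\omega)\in\Lambda$. So $\rho$ is a multiple of the counting measure of $\mathcal T$, and the identity $g*\rho=1$ gives the last assertion. \qed

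\medskip

We close by illustrating the role of the hypotheses.

\begin{Example}\label{ex}
Replace the bottom and left sides of the unit square by shallow circular arcs with the same endpoints, and replace the other two sides by their translates. The resulting domain is curved and tiles with $\Z^2$, so it generates a Gabor orthonormal basis along $\Z^4$. Thus corners cannot be allowed in parts (a) and (c) of Theorem \ref{none}.

For the unit square itself, the construction of Gabardo, Lai and Wang \cite[Section 3]{GLW} gives a Gabor orthonormal basis along the lattice
\[
\{(m,\,l+\theta j,\,j,\,k):m,l,j,k\in\Z\}
\]
for every real $\theta$. When $\theta$ is irrational, the time shifts do not form a discrete set. So curvature cannot be dropped from Corollary \ref{lattice} or from Theorem \ref{atom}.
\end{Example}

\begin{thebibliography}{GLW}

\bibitem[AAK]{AAK} E. Agora, J. Antezana and M. N. Kolountzakis, \emph{Tiling functions and Gabor orthonormal basis}, Appl. Comput. Harmon. Anal. 48 (2020), 96--122.

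\bibitem[B]{B} G. Battle, \emph{Heisenberg proof of the Balian--Low theorem}, Lett. Math. Phys. 15 (1988), 175--177.

\bibitem[CL]{CL} R. Chung and C.-K. Lai, \emph{Non-symmetric convex polytopes and Gabor orthonormal bases}, Proc. Amer. Math. Soc. 146 (2018), 5147--5155.

\bibitem[DL]{DL} D. E. Dutkay and C.-K. Lai, \emph{Uniformity of measures with Fourier frames}, Adv. Math. 252 (2014), 684--707.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem[F]{F} B. Fuglede, \emph{Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem[GLW]{GLW} J.-P. Gabardo, C.-K. Lai and Y. Wang, \emph{Gabor orthonormal bases generated by the unit cubes}, J. Funct. Anal. 269 (2015), 1515--1538.

\bibitem[G]{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

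\bibitem[H]{H} A. Hof, \emph{On diffraction by aperiodic structures}, Comm. Math. Phys. 169 (1995), 25--43.

\bibitem[IKT]{IKT} A. Iosevich, N. H. Katz and T. Tao, \emph{Convex bodies with a point of curvature do not have Fourier bases}, Amer. J. Math. 123 (2001), 115--120.

\bibitem[IM]{IM} A. Iosevich and A. Mayeli, \emph{Gabor orthogonal bases and convexity}, Discrete Anal. 2018, Paper No. 19.

\bibitem[LaM]{LaM} C.-K. Lai and A. Mayeli, \emph{Non-separable lattices, Gabor orthonormal bases and tilings}, J. Fourier Anal. Appl. 25 (2019), 3075--3103.

\bibitem[LeM]{LeM} N. Lev and M. Matolcsi, \emph{The Fuglede conjecture for convex domains is true in all dimensions}, Acta Math. 228 (2022), 385--420.

\bibitem[L]{L} L. Liehr, \emph{Compactly supported Gabor orthonormal bases}, arXiv:2605.29984.

\bibitem[LW]{LW} Y. Liu and Y. Wang, \emph{The uniformity of non-uniform Gabor bases}, Adv. Comput. Math. 18 (2003), 345--355.

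\bibitem[M]{M} J. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem[O]{O} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.

\bibitem[RS]{RS} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse coherent states}, Appl. Comput. Harmon. Anal. 2 (1995), 148--153.

\bibitem[S]{S} C. D. Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge University Press, 1993.

\bibitem[T]{T} T. Tao, \emph{Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem[Z]{Z} T. Zhang, \emph{Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
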